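# EXCLUSIVE HIGH $p_T$ JET PHOTOPRODUCTION AT ONE LOOP

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate in closed form the high-energy limit of the one-loop amplitude for a real photon to become a pair of light-quark jets in forward scattering off a proton. It contains a logarithm that violates collinear factorisation. We show also that, if the jets may miss any fixed small fraction of the energy, the cross-section at order $\alpha\alpha_S^3$ falls as $P_T^{-4}$ rather than $P_T^{-6}$.

&nbsp;

A pomeron can give up the whole of its momentum to a pair of jets. With a real photon beam, the final state then consists of just the two jets and the proton. Donnachie and Landshoff [1] proposed this reaction, and estimated its rate by treating the pomeron as two nonperturbative gluons.

Let $\sqrt s$ be the $\gamma p$ energy, and let the quark and antiquark carry fractions $z$ and $\bar z=1-z$ of the photon momentum. Their squared invariant mass is $M^2=P_T^2/(z\bar z)=\xi s$. We take massless quarks, $t=0$, $\xi\ll1$ and fixed $z$, and write

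$$
\frac{d^3\sigma}{dt\,dz\,dP_T^2}=\sum_q e_q^2\,\frac{\pi^2\alpha\alpha_S^2}{2NP_T^6}\Big[\bar z^2|J(z)|^2+z^2|J(\bar z)|^2\Big]\tag{1}
$$

The two terms correspond to the two quark helicities. For $N$ colours we define $C=(N^2-1)/2N$ and $n=1/2N$, so that $C+n=N/2$.

It was found after [1] that exchanged gluons with transverse momentum below $P_T$ cancel out of the lowest-order high-energy amplitude [2,3]. They reappear only through the dependence of their distribution on longitudinal momentum [4]. In terms of the generalised gluon and sea-quark distributions at skewness $\eta=\xi/2$, the lowest order is [5,6]

$$
J_0=-\frac{\eta}{\pi}\int_{-1}^1dx\left\{\frac{H^g(x)}{(x-\eta+i0)^2}+2C\,H^q(x)\left[\frac{z}{x-\eta+i0}+\frac{\bar z}{x-\eta-i0}\right]\right\}\tag{2}
$$

The gluon term vanishes when $H^g$ is constant, so the one-loop term can be as large as (2) itself.

The most complete formula that we know for real photons is that of Braun, Gottwald, Ivanov, Schäfer and Szymanowski [5]. They added to the gluon term the energy logarithm $i(\alpha_SN/\pi)\int_\eta^1dx\,H^g/(x+\eta)$. They found that the two tend to cancel, which makes the prediction sensitive to the unknown constant accompanying the logarithm. They called for a one-loop calculation, and expected collinear factorisation to hold to all orders for the pointlike photon. Recent work with generalised distributions [7] remains at lowest order. The one-loop impact factor is known for general kinematics [8], but as far as we know it has not been evaluated in the present limit or matched to (2).

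We obtain three results. The first is the missing constant, with its $z$ dependence and phase, given in (28). The second is that the amplitude (27) contains a further logarithm, which disproves the expected factorisation. The third is the term (31), which at this order dominates the measurable cross-section at large $P_T$.

We use light-front perturbation theory [9] for the photon. Partons 1, 2, 3 are the quark, antiquark and gluon. They have momentum fractions $z_i$ and transverse momenta $k_i$, which we write as complex numbers. A star denotes complex conjugation, $\partial=\partial/\partial k$, and a bar always means $\bar y=1-y$. We put $v_i=k_i/z_i$ and $v_{ij}=v_i-v_j$. The quark jet has transverse momentum $P$, and we set $P=1$ after any differentiations.

At high energy the two exchanged gluons, with transverse momenta $\pm l$, act at a single light-front time. Their effect on a colour-singlet wave function is

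$$
D=\sum_{i<j}c_{ij}\Delta_{ij},\qquad \Delta_{ij}\phi=\frac{\langle\phi(k_i+l,k_j-l)\rangle-\phi}{\ell^2}\tag{3}
$$

where $\ell=|l|$ and the brackets average over the direction of $l$. For $q\bar q$, $c_{12}=C$. For $q\bar qg$, $c_{13}=c_{23}=N/2$ and $c_{12}=-n$. We write $\Delta$ for the same operation on a function of one momentum; as $\ell\to0$ it becomes $\partial\partial^*$. Then

$$
J=-\frac{i}{C\bar z}\int\frac{d\ell^2}{\ell^2}\,F(\ell^2)\,\langle q\bar q,{\rm out}|D|\gamma\rangle\tag{4}
$$

Here $F$ is the unintegrated gluon distribution, and we define $G(k^2)=\int_0^{k^2}d\ell^2F/\ell^2$.

The gluon vertex on a fermion line whose arrow runs from $a$ to $b$ is

$$
\pm gT\big[(v_3-v_a)A^*+(v_3-v_b)^*A\big]\tag{5}
$$

with the lower sign for an antiquark. The symbols $A$ and $A^*$ label the two helicities, and their contraction is $2/z_3$. Each loop has measure $dz\,d^2k/16\pi^3$. The photon couples in the same way with $v=0$, and by symmetry we need only its $A$ component. Apart from the charge, the wave function for a quark with momentum $(u,k)$ is then $\psi=\bar u/k$. Since $\langle1/(k+l)\rangle=\theta(|k|-\ell)/k$,

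$$
D\psi=-C\bar u\,\frac{\theta(\ell-|k|)}{\ell^2k}\;\longrightarrow\;\pi C\bar u\,\partial\delta^2(k)\qquad(\ell\to0)\tag{6}
$$

This gives the known lowest-order result [2,4], which fixes the normalisation of (4):

$$
J=i\int_1^\infty\frac{d\ell^2}{\ell^4}\,F(\ell^2)\tag{7}
$$

We now take $F$ to be concentrated at $\ell\ll P_T$ and independent of $x$ at small $x$. Then $H^g$ is equal there to the constant $G\equiv G(\infty)$, and (7) vanishes. We write the one-loop matrix element as $(\alpha_S/2\pi)C\bar z\,w$, and calculate $w$ up to terms that vanish with $\ell/P_T$. Renormalisation constants and the usual infrared divergences multiply the vanishing lowest order, so we may work in four dimensions.

We need the three-parton wave function, $-gT(fA+hA^*)$. With $M_3^2=\sum z_i|v_i|^2$, (5) gives

$$
M_3^2f=-\frac{v_{31}^*}{v_2}-\frac{z_2v_{32}^*}{k_1},\qquad M_3^2h=-\frac{v_{32}}{v_2}-\frac{\bar z_1v_{32}}{k_1}\tag{8}
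$$

In each case the first term is emission from the quark and the second is emission from the antiquark. For $h$, the first term includes the instantaneous-quark vertex $gTA^*/\bar z_2$. Using $\sum z_iv_i=0$, we find

$$
f=\frac{z_2}{k_1k_2},\qquad h=f\,\frac{z_3v_{32}^2}{M_3^2}\tag{9}
$$

There are three classes of one-loop graph. In the first, the gluon is reabsorbed before the exchange acts. By rotational invariance and dimensional analysis, the correction to $\psi$ is $1/P$ times a linear function of $\log|P|^2$, and only the logarithm survives $D$. With a cut $z_3>\delta$, this logarithm multiplies $\psi$ by [10]

$$
1+\frac{\alpha_SC}{2\pi}\Big[\log\frac{z\bar z}{\delta^2}-\frac32\Big]\log|P|^2
$$

Since $\partial\partial^*(P^{-1}\log|P|^2)=-1$ at $P=1$,

$$
w_1=-C\Big[\log\frac{z\bar z}{\delta^2}-\frac32\Big]\tag{10}
$$

In the second class, the gluon is emitted before the exchange and absorbed after it. If the quark absorbs it we put $z_1=yz$, $k_1=yP-\kappa$, $k_2=-P$. If the antiquark absorbs it we put $z_2=y\bar z$, $k_2=-yP-\kappa$, $k_1=P$. The vertex (5) and the energy denominator combine to give

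$$
\begin{aligned}
\bar z\,w_q&=\int\frac{dy}{\bar y}\int\frac{d^2\kappa}{\pi}\left[\frac{Df}{\kappa^*}+y\,\frac{Dh}{\kappa}\right]\\
\bar z\,w_{\bar q}&=-\int\frac{dy}{\bar y}\int\frac{d^2\kappa}{\pi}\left[y\,\frac{Df}{\kappa^*}+\frac{Dh}{\kappa}\right]
\end{aligned}\tag{11}
$$

where respectively

$$
h=\frac{-y\,(\bar yP+\bar z\kappa)^2}{P(yP-\kappa)(y\bar y|P|^2+\bar z|\kappa|^2)},\qquad
h=\frac{-z\bar z\,\kappa^2}{P(yP+\kappa)(y\bar y|P|^2+z|\kappa|^2)}\tag{12}
$$

In the third class, the quark and antiquark rescatter after the exchange:

$$
\bar z\,w_3=\int du\int\frac{d^2k}{\pi}\,\frac{V\;D\psi(u,k)}{M^2-|k|^2/(u\bar u)+i0}\tag{13}
$$

With $\rho=(u-zk)/(\bar u-\bar zk)$, two vertices (5) and their energy denominator give

$$
(u-z)^2\,V=\begin{cases}\bar z\rho/u+\bar u\rho^*/z-2&\quad u>z\\[2pt] u/(\bar z\rho)+z/(\bar u\rho^*)-2&\quad u<z\end{cases}\tag{14}
$$

where the $-2$ is the instantaneous gluon.

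Choose $\ell\ll\delta\ll1$, and consider first the region where all three fractions $z_i$ exceed $\delta$. Here we may let $\ell\to0$. In (11) this gives

$$
D=C\,\partial_P\partial_P^*\pm(Cy+n)(\partial_\kappa\partial_P^*+\partial_P\partial_\kappa^*)+\big[C(1+y^2)+2ny\big]\partial_\kappa\partial_\kappa^*\tag{15}
$$

with the upper sign for $w_q$. Three observations dispose of the integrals over $h$.

First, the large-$\kappa$ behaviour of (12) shows that, with a cut-off $\Lambda$,
$\int d^2\kappa\,h/(\pi\kappa)=P^{-1}[\,b\log(\Lambda^2/|P|^2)+{\rm const}\,]$,
where $b=y\bar z$ or $-\bar z$ respectively. So $\partial_P\partial_P^*$ gives $b$. Secondly, by scaling and rotational invariance $\int d^2\kappa\,\kappa^{-1}\partial_\kappa h$ is a multiple of $P^{-2}$, which $\partial_P^*$ annihilates. Thirdly, $\int d^2\kappa\,(\pi\kappa)^{-1}\partial_\kappa^*\phi=-\phi(0)$. At $\kappa=0$ the first function in (12) has $\partial_Ph=\bar y/y$ and $\partial_\kappa h=-2\bar z/y-\bar y/y^2$, while both derivatives of the second vanish.

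As $f$ is meromorphic, $Df$ is a contact term. In $w_q$ it is $\pi z_2[\,C\,\partial\delta^2(k_1)/k_2-n\,\delta^2(k_1)/k_2^2\,]$, and in $w_{\bar q}$ the momenta $k_1$ and $k_2$ are interchanged. Only the part proportional to $n$ survives integration against $1/\kappa^*$. Finally, in (13) we use (6) and $\partial\rho|_{k=0}=(u-z)/\bar u^2$. Hence

$$
\begin{aligned}
\bar z\,w_q&=\int\frac{dy}{\bar y}\Big\{C\bar zy^2-\frac{n\bar z}{y}-(Cy+n)\bar y+\big[C(1+y^2)+2ny\big]\Big(2\bar z+\frac{\bar y}{y}\Big)\Big\}\\
w_{\bar q}&=\int\frac{dy}{\bar y}\,(C-ny)\\
w_3&=-C\int_{z+\delta}^{1-\delta}\frac{z\bar z\,du}{(u-z)u\bar u}-C\int_\delta^{z-\delta}\frac{z\bar u\,du}{\bar z\,u(z-u)}
\end{aligned}\tag{16}
$$

In the first line $y$ and $\bar y$ exceed $\delta/z$, and in the second they exceed $\delta/\bar z$. The sum of (10) and (16) is

$$
\frac N2\Big[3\log\frac z\delta-\log\frac{\bar z}\delta-3\Big]-C\Big[\bar z\log z+z\log\frac{\bar z}\delta\Big]-n\log\frac z\delta+\frac n{\bar z}\tag{17}
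$$

There remain the regions where one of the $z_i$ is below $\delta$. In these we must keep $\ell$ finite.

Suppose that the gluon is slow, with $k\equiv k_3$ of order $\sqrt{z_3}$. Then $Df=0$, and to leading order $Dh=-N\bar zP^{-2}\Delta[k^2/(|k|^2+m)]$, where $m=z_3|P|^2/(z\bar z)$. The two lines of (11) cancel at this order. They differ because the relative momentum of the pair is shifted by $-k$ in the first, and because their factors $1/\kappa$ differ by $m/k^2$. The terms that survive the azimuthal integration are

$$
-N\int_0^{\delta M^2}dm\int\frac{d^2k}{\pi}\Big[\frac1{k^2}-\frac{k^*}{k}\frac{\partial}{\partial m}\Big]\,\Delta\frac{k^2}{|k|^2+m}\tag{18}
$$

We move $\Delta$ on to the left-hand factors, using

$$
\Delta\frac1{k^2}=-\frac{\theta(\ell^2-|k|^2)+\ell^2\,\delta(\ell^2-|k|^2)}{\ell^2k^2},\qquad \Delta\frac{k^*}k=-\frac{\min(|k|^2,\ell^2)}{\ell^2k^2}
$$

Then (18) becomes

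$$
N\int_0^{\delta M^2}dm\Big[\frac2{\ell^2}\log\Big(1+\frac{\ell^2}m\Big)+\frac1{\ell^2+m}\Big]=N\Big[3\log\frac{\delta M^2}{\ell^2}+2\Big]\tag{19}
$$

A slow gluon with $|k_3|$ of order $P_T$ is instead a rung of the usual ladder. It gives $F$ a tail $(\alpha_SN/\pi)\int dx\,H^g/x$ at transverse momentum $|k_3|$, and $z_3<\delta$ means $x>|k_3|^2/(\delta s)$. Even signature attaches $-i\pi/2$ to this logarithm. We insert the tail in (7), where the mean of $\log|k_3|^2$ is 1, and obtain the contribution

$$
-2N\Big[Y+\log(\delta M^2)-1-\frac{i\pi}2\Big],\qquad Y=\frac1G\int_\xi^1\frac{dx}x\,H^g(x)\tag{20}
$$

When the antiquark is slow, $y$ is small in $w_{\bar q}$, the $f$ term is negligible, and

$$
h\approx-z\bar z\;\frac{\kappa-y+y^2/(y+\kappa)}{y+z|\kappa|^2}
$$

The term $-y$ in the numerator vanishes on azimuthal integration. With $k=y+\kappa$, the pole term contributes $-Cz\bar z\,y\,\theta(\ell-|k|)/(\ell^2k\kappa)$ to the integrand of $\bar zw_{\bar q}$. This is cancelled by the $\rho$ term of (14), while the $\rho^*$ term is suppressed by $\bar u$. With $m=z_2M^2$, what is left is

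$$
Cz\int_0^{\delta M^2}dm\int\frac{d^2\kappa}{\pi\kappa}\,\Delta\frac{\kappa}{|\kappa|^2+m}=-Cz\Big[\log\frac{\delta M^2}{\ell^2}+1\Big]\tag{21}
$$

When the quark is slow, the pole $h\approx-1/k_1$ cancels in the same way against the $1/\rho$ term of (14), and the rest of the $h$ term is suppressed by $y$. The $f$ term is now the important one. With $k=k_1$, partial fractions give exactly

$$
Df=\frac{\bar z\,\theta(\ell-|k|)}{\ell^2k}\Big[C-\frac{nk}{1-k}\Big]
$$

The $1/\rho^*$ term of (14) adds $-C(1+\bar z\kappa^*/\bar y)/(1-r+i0)$ to this bracket, where $r=|k|^2/(u\bar uM^2)\approx\bar z|k|^2/y$. The part containing $\kappa^*$ vanishes on azimuthal integration. For small $y$ the remainder contributes

$$
-\int_0^{\delta/z}dy\int_{|k|<\ell}\frac{d^2k}{\pi\ell^2}\,\frac1{y-k^*}\Big[n+\frac{C\bar z\,k^*}{y-\bar z|k|^2+i0}\Big]\tag{22}
$$

The azimuthal average of $1/(y-k^*)$ is $\theta(y-|k|)/y$, and that of $k^*/(y-k^*)$ is $-\theta(|k|-y)$. So (22) is

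$$
\begin{aligned}
&\int_0^{\ell^2}\frac{d|k|^2}{\ell^2}\left[-n\int_{|k|}^{\delta/z}\frac{dy}y+C\bar z\int_0^{|k|}\frac{dy}{y-\bar z|k|^2+i0}\right]\\
&\qquad=-n\Big[\log\frac\delta{z\ell}+\frac12\Big]+C\bar z\Big[\log\frac1{\bar z\ell}+\frac12-i\pi\Big]
\end{aligned}\tag{23}
$$

When we add (17), (19), (20), (21) and (23), the cut $\delta$ cancels, as it must. With $L=\log(P_T^2/\ell^2)$,

$$
\begin{aligned}
w={}&-2NY+N\Big[3L+\tfrac12\log z-\tfrac32\log\bar z+\tfrac52+i\pi\Big]+\frac n{\bar z}\\
&+C\Big[(\bar z-z)(L+1-\log z)-\bar z(\log\bar z+i\pi)\Big]-\tfrac12(C\bar z+n)(L+1)
\end{aligned}\tag{24}
$$

The non-logarithmic terms produced by (9)–(14) can be tested. Replace $D$ by $\partial_1^*-\partial_2^*$. This describes $\gamma\gamma\to q\bar q$ for the helicities at which the tree amplitude vanishes. In units of $\alpha_SC/2\pi$, the matrix elements corresponding to $w_1$, $w_q$, $w_{\bar q}$ and $w_3$ become

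$$
\begin{gathered}
\bar z\Big[\log\frac{z\bar z}{\delta^2}-\frac32\Big],\qquad-\bar z\Big[3\log\frac z\delta-\frac32\Big]-\frac12,\\
-\bar z\Big[2\log\frac{\bar z}\delta-1\Big],\qquad\bar z\log\frac{z^2\bar z}{\delta^3}+z^2-\bar z^2
\end{gathered}
$$

Their sum is $(z-\bar z)/2$. It is finite and rational, as such amplitudes are known to be [11]. Its modulus is symmetric in $z$ and $\bar z$, as Bose symmetry requires, although the separate terms are not.

To compare (24) with collinear factorisation, we need the one-loop distributions that the same two gluons generate. A parton of fraction $z_i$ leaves one field of the defining operator, crosses the exchange, and is absorbed by the other field; this construction is familiar from [12]. In $d=2-2\epsilon$ transverse dimensions, and apart from terms in $H^g$ that are independent of $x$,

$$
\begin{aligned}
H^q&\propto{\rm Re}\int_0^\infty dz_i\int d^dk\;a_\alpha(m_2)\,\Delta a_\alpha(m_1),&\quad a_\alpha&=\frac{k_\alpha}{k^2+m-i0}\\
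H^g&\propto{\rm Re}\int_0^\infty\frac{dz_i}{z_i}\int d^dk\;a_{\alpha\beta}(m_2)\,\Delta a_{\alpha\beta}(m_1),&\quad a_{\alpha\beta}&=\frac{k^2\delta_{\alpha\beta}-2k_\alpha k_\beta}{k^2+m-i0}
\end{aligned}\tag{25}
$$

Here $k$ is an ordinary vector and $m_{1,2}=z_i(x\pm\eta)s$. For $d=2$ and $x=\eta$, $H^q$ has the integrand of (21), and $\partial H^g/\partial x$ has that of (18). At large $m$ these behave as $1/m$ and $3/m$, and only these tails need to be continued to $d$ dimensions. There $\Delta$ becomes $\nabla^2/2d$.

For the quark, $\nabla^2(k_\alpha/k^2)=4\epsilon k_\alpha/k^4$ turns $1/m$ into $\Gamma(1+\epsilon)\,m^{-1-\epsilon}/(1-\epsilon)$. For the gluon, the trace of $a_{\alpha\beta}$ contributes to the integrand only at order $\epsilon^2$. After an integration by parts, the traceless part replaces $3/m$ by

$$
-\frac{4(d-1)}{d^2\,\Gamma(1-\epsilon)}\Big(\frac\partial{\partial m_1}+\frac\partial{\partial m_2}\Big)\int_0^\infty\frac{\tau^{3-\epsilon}\,d\tau}{(\tau+m_1)^2(\tau+m_2)^2}
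$$

At $m_1=m$, $m_2=0$ this is $[3-\epsilon+O(\epsilon^2)]\,\Gamma(1+\epsilon)\,m^{-1-\epsilon}$.

So $\overline{\rm MS}$ subtraction at scale $\mu$ replaces $\log\delta M^2$ by $\log\mu^2+1$ in (21), and $3\log\delta M^2$ by $3\log\mu^2-1$ in (19). The standard evolution kernels [13], applied to a constant $H^g$, fix the normalisations independently of our amplitude. At $x=\eta$,

$$
\begin{aligned}
\eta H^q&=\frac{\alpha_S}{4\pi}\int\frac{d\ell^2}{\ell^2}F\,\Big[\log\frac{\mu^2}{\ell^2}+2\Big]\\
\eta\frac{\partial H^g}{\partial x}&=-\frac{\alpha_SN}{2\pi}\int\frac{d\ell^2}{\ell^2}F\,\Big[3\log\frac{\mu^2}{\ell^2}+1\Big]
\end{aligned}\tag{26}
$$

Each expression (25) is a function analytic in the lower half $x$ plane plus its complex conjugate. Closing the contours in (2) therefore gives $J_0=i\eta\,[\,\partial H^g/\partial x+2C(z-\bar z)H^q\,]$ at $x=\eta$. We separate this from (24) and arrive at

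$$
\boxed{\;J=J_0+\frac{i\alpha_S}{2\pi}\left\{2N\int_\xi^1\frac{dx}xH^g-c(z)\,G+\frac{C\bar z+n}2\int\frac{d\ell^2}{\ell^2}F(\ell^2)\Big[\log\frac{P_T^2}{\ell^2}+1\Big]\right\}\;}\tag{27}
$$

where $J_0$ is evaluated with $\overline{\rm MS}$ distributions at scale $\mu$, and

$$
\begin{aligned}
c(z)={}&N\Big[3\log\frac{P_T^2}{\mu^2}+\tfrac12\log z-\tfrac32\log\bar z+\tfrac32+i\pi\Big]+\frac n{\bar z}\\
&+C\Big[(\bar z-z)\Big(\log\frac{P_T^2}{z\mu^2}-1\Big)-\bar z(\log\bar z+i\pi)\Big]
\end{aligned}\tag{28}
$$

If the amplitude factorised, $J-J_0$ would be a coefficient function convoluted with the lowest-order $H^g$, and could not depend on how the gluons are distributed in $\ell$. The last term of (27) does depend on this. Two targets with the same $H^g$ but different sizes give different values of $J-J_0$, at the leading power of $P_T$. Collinear factorisation of the amplitude therefore fails at one loop.

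The failure comes entirely from (23). The logarithms in (19) and (21) are exactly those that (2) and the evolution equations require, which is a further check on the calculation. The second integral in (23) also has the required coefficient, but it stops at $y\sim\ell/P_T$. There all components of the quark's momentum are of order $\ell$ in the rest frame of the jets. This soft quark leaves the photon, scatters on the proton and then joins a jet. The mechanism is the Glauber pinch found in pion dissociation [14] and in $\pi^0\gamma$ photoproduction [15]. For dijet photoproduction it had been found only in the power-suppressed contribution from the photon's distribution amplitude [5].

The quark that scatters on the proton need not join a jet, and no experiment can exclude arbitrarily soft particles. Suppose, as in [6], that the two jets must account for a fraction $1-\zeta_0$ of the squared diffractive mass, with $\ell/P_T\ll\zeta_0\ll1$. Then the jets may be the antiquark and the gluon, while the quark escapes with $z_1=\zeta<\zeta_0$ and small transverse momentum $k$.

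Put $y=z_2/\bar\zeta$ and $\kappa=-k_2-yk$, so that $|\kappa|\approx P_T$. Up to terms that are smaller by $|k|/P_T$ and have no pole at $k=0$, the functions (9) are $-\psi\phi$. Here $\psi=\bar\zeta/k$, and $\phi=y/\kappa$ for $f$ while $\phi=1/\kappa^*$ for $h$. Emission of the gluon after the exchange adds $\phi\,D\psi$. The operations $\Delta_{13}$ and $\Delta_{12}$ shift $\kappa$ by $-yl$ and $\bar yl$. So to leading power the amplitudes are

$$
\phi\,D\psi-D(\phi\psi)=\frac{(Cy+n)\,\bar\zeta}{\ell^2}\left\langle\frac{l\,\partial\phi+l^*\partial^*\phi}{k+l}\right\rangle\tag{29}
$$

The averages needed are

$$
\Big\langle\frac l{k+l}\Big\rangle=\theta(\ell-|k|),\qquad\Big\langle\frac{l^*}{k+l}\Big\rangle=-\frac{\ell^2}{k^2}\,\theta(|k|-\ell)
$$

After integration with $F$, the two gluon helicities therefore depend on $|k|$ through $\int_{|k|^2}^\infty d\ell^2F/\ell^4$ and $G(|k|^2)/|k|^2$. The squares of these have the same integral over $|k|^2$:

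$$
K=\int\frac{d\ell^2}{\ell^2}\frac{d\ell'^2}{\ell'^2}\,\frac{F(\ell^2)F(\ell'^2)}{\max(\ell^2,\ell'^2)}=\int_0^\infty\frac{dk^2}{k^4}\,[G(k^2)]^2\tag{30}
$$

This is positive, and it is finite for a colour-neutral target.

By (1) and (4), a squared matrix element enters the cross-section with weight $e_q^2\pi^2\alpha\alpha_S^2/(2NC^2)$. For three partons, $dz$ is replaced by $(\alpha_SC/2\pi)\,d\zeta\,d|k|^2\,dy/\bar y$. The other quark helicity has $\zeta^2$ in place of $\bar\zeta^2$, and an escaping antiquark doubles the result. To first order in $\zeta_0$,

$$
\boxed{\;\frac{d^3\sigma}{dt\,dy\,dP_T^2}=\sum_qe_q^2\,\frac{\pi\alpha\alpha_S^3}{N^2-1}\,(Cy+n)^2\,\frac{1+y^2}{1-y}\;\frac{\zeta_0K}{P_T^4}\;}\tag{31}
$$

That a gluon attached to a beam remnant can make lossless diffraction a leading-twist effect was noticed by Collins, Frankfurt and Strikman [16]. Equation (31) gives its size for the pointlike photon, and shows that the exclusivity cut removes it only linearly.

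Remnants of the pomeron also give $P_T^{-4}$ terms. Their amplitudes are the functions $\Delta[k/(|k|^2+m)]$ and $\Delta[k^2/(|k|^2+m)]$ of (21) and (18), which vanish linearly and quadratically with $k$. The cut imposes $|k|^2<\zeta_0m$, so they contribute only at orders $\zeta_0^2$ and $\zeta_0^3$. Virtual corrections and the rest of three-parton phase space give $P_T^{-6}$ times logarithms. So (31) is the leading term at order $\alpha\alpha_S^3$.

These formulae have limits. Equation (27) is the one-loop amplitude for a gluon distribution that is flat at small $x$; we have not calculated the full $x$ dependence of the one-loop kernel. For a real proton, the omitted terms are of order $\alpha_S$ times the logarithmic slope of $H^g$, $\alpha_S$ times the quark distributions, and $\alpha_S^2$. We have not calculated the $P_T^{-6}$ part of the three-parton cross-section, which depends on the jet definition, nor summed the Sudakov logarithms associated with the cut.

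The derivation is under perturbative control when $\Lambda_{\rm QCD}\ll\ell\ll P_T$, which is enough to disprove factorisation. When $\ell$ is of hadronic size, $K$ and the last term of (27) will be modified by further soft exchanges and by the hadronic structure of the photon.

To see how large the new terms are, take $N=3$, $z=\frac12$ and $\mu=P_T$. Then

$$
c=\tfrac{11}3\log2+\tfrac{29}6+\tfrac73\,i\pi\approx7.4+7.3\,i
$$

The real part is equivalent to raising the lower limit of the $x$ integral in (27) from $\xi$ to $3.4\,\xi$. The two prescriptions tried in [5] correspond to $\xi$ and $1.5\,\xi$, so the calculated value lies well outside that range.

With the values $\alpha_S=0.2$ and $P_T=5$ GeV used in [1], $c$ contributes $(0.23-0.23\,i)\,G$ to $J$. If $\ell$ is typically 1 GeV, the non-factorising term contributes about $0.06\,iG$. For comparison, the gluon term of (2) has imaginary part $-0.3\,G$ when $\partial\log H^g/\partial\log x=-0.3$ at $x=\eta$.

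At $y=z=\frac12$ the ratio of (31) to (1) is $0.83\,\alpha_S\,\zeta_0KP_T^2/|J|^2$. An experiment can separate the two by varying $P_T$ and the cut $\zeta_0$.
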